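\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\cM{{\cal M}}
\def\cD{{\cal D}}
\def\cS{{\cal S}}
\def\cO{{\cal O}}
\def\cK{{\cal K}}
\def\oc{{\bar c}}
\def\eps{{\varepsilon}}
\def\qed{{\hfill $\diamondsuit$}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
}

\title{Witten's top Chern class before the push-forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Witten's class lives on the moduli space of $r$-spin structures, but
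the known general formulas describe only its push-forward to the moduli
space of curves.

We give a closed formula for the class itself over the locus of smooth
curves, in every genus $g\geq 2$. We do this for $x^r$ and, more
generally, for every invertible polynomial. The dependence on the spin
structure is a finite Fourier series. Its coefficients are Berezin
integrals built from the Berglund--H\"ubsch mirror polynomial.

Using lines on Fermat hypersurfaces, we show that the new terms are
nonzero even without marked points, for every $r\geq 3$ dividing $g-1$.
\end{abstract}

\section{Introduction}

\subsection{Aims and results}

In~\cite{Witten} E.~Witten attached to the polynomial $x^r$ a
cohomology class on the space of $r$th roots of the canonical bundle.
Fan, Jarvis and Ruan~\cite{FJR} extended the construction to other
quasi-homogeneous singularities.

The push-forward of Witten's class to the moduli space of curves is now
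well understood. Shadrin and Zvonkine~\cite{SZ} gave an algorithm for
its intersection numbers. Witten's conjecture on these numbers was
proved in~\cite{FSZ}, and the push-forward was written in terms of
tautological classes in~\cite{PPZ1,PPZ2}. For an invertible polynomial
with its maximal symmetry group it is determined by the mirror theorems
of~\cite{HLSW,HPSV}.

The push-forward, however, remembers only the average of the class over
all roots. This is not enough if several classes are multiplied before
being pushed forward. That happens for smaller symmetry groups, for
instance in the Landau--Ginzburg model of the quintic threefold.

Much less is known about the class itself. Gu\'er\'e~\cite{Guere1}
expressed it through Chern classes when certain spaces of sections
vanish; the answer then does not depend on the root.
Polishchuk~\cite{Polishchuk} related it to the locus where the root has
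a section, and Chen, Janda, Ruan and Sauvaget~\cite{CJRS} developed an
approach based on compactifying the space of sections. To our
knowledge, the dependence of the cohomology class on the root has not
been computed. We compute it over smooth curves.

Here is the answer for $x^r$; the precise definitions are in
Section~\ref{Ssec:Def}. Let $\chi$ be a nontrivial rank one local
system on the curve, with $\chi^r=1$, and let $H=H^1(C,\chi)$. The
identity map of $H$ gives a degree one class $\ell_\chi$ on the
universal curve, with coefficients in $\chi\otimes H^\vee$. We multiply
such classes in the exterior algebra of $H^\vee$. We write $\pi_*$ for
integration along the curve and $\Ber$ for the Berezin integral, which
extracts the top exterior power. The result has coefficients in a rank
one local system, and an $r$-spin structure provides a trivialization
$\eps_\chi$ of this local system.

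\begin{theorem} \label{Thm:rspin}
Let $g,r\geq 2$ and $a_1,\dots,a_n\geq 0$. On the moduli space of
smooth pointed curves $(C,z_1,\dots,z_n)$ with an $r$th root of
$\omega(-\sum a_\alpha z_\alpha)$, Witten's class equals
$$
c \;=\; \oc \;-\; r^{1-2g}\sum_{\chi^r=1,\ \chi\neq 1}
\eps_\chi \Ber\Bigl( e^{-\pi_*(\ell_\chi^r)}
\prod_{\alpha=1}^n \ell_\chi(z_\alpha)^{a_\alpha}\Bigr),
$$
where $\oc$ is its average over the $r^{2g}$ roots.
\end{theorem}

The average $\oc$ is $r^{-g}$ times the pull-back of the class studied
in \cite{SZ,PPZ1,PPZ2}. The other terms are of a different nature.
Take $n=2g-2$ and all $a_\alpha=1$, and fix the curve. Then the term of
$\chi$ spans the line $\Lambda^{2g-2}H^1(C,\chi)$. These lines make up
the space of Weil classes of a generalized Prym variety, whose
algebraicity was proved by Schoen~\cite{Schoen}. The new terms persist
when there are no marked points.

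\begin{theorem} \label{Thm:nonzero}
Let $n=0$ and let $r\geq 3$ divide $g-1$. Then every $\chi$ of order
exactly $r$ gives a nonzero term in Theorem~{\rm\ref{Thm:rspin}}.
Witten's class on the space of smooth $r$-spin curves is not the
pull-back of any class on $\cM_g$.
\end{theorem}

For odd $r$ this covers every genus $g\geq 2$ in which $r$-spin
structures without marked points exist.

Theorem~\ref{Thm:rspin} is the one-variable case of
Theorem~\ref{Thm:main} below, which treats an arbitrary invertible
polynomial~$W$. In that theorem $\ell^r$ is replaced by the transposed
polynomial of Berglund and H\"ubsch~\cite{BH}. Thus the mirror
polynomial comes out of a Fourier transform on the set of spin
structures, in the spirit of the physical duality of~\cite{HV}.

Our formulas are identities in the cohomology of the open moduli
spaces. We do not obtain the boundary terms on the compactifications,
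so we do not compute the intersection numbers for smaller symmetry
groups. Nor do we treat general broad insertions.

\subsection{Main definitions}
\label{Ssec:Def}

All curves are smooth, of genus $g\geq 2$, and cohomology has complex
coefficients. Our moduli spaces are smooth Deligne--Mumford quotient
stacks. We pass freely to finite covers and finite gerbes, since this
is injective on cohomology. When resolutions by vector bundles are
needed, we replace the base by a smooth affine variety, smooth over it,
with the same cohomology in the relevant degrees. (Approximate the
Borel construction and apply Jouanolou's trick.)

\subsubsection{Invertible polynomials.}
An {\em invertible polynomial} is a sum, in disjoint sets of variables,
of {\em chains} and {\em loops}~\cite{KS}:
$$
x_1^{r_1}x_2+\dots+x_{N-1}^{r_{N-1}}x_N+x_N^{r_N},
\qquad
x_1^{r_1}x_2+\dots+x_{N-1}^{r_{N-1}}x_N+x_N^{r_N}x_1 .
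$$
Here $r_j\geq 2$. A loop has $N\geq 2$, and $x^r$ is a chain with
$N=1$. We write a general invertible polynomial and its transpose as
$$
W=\sum_{j=1}^N W_j=\sum_{j=1}^N\prod_{i=1}^N x_i^{r_{ji}},
\qquad
W^T=\sum_{i=1}^N\prod_{j=1}^N y_j^{r_{ji}},
$$
where $W_j$ is the monomial containing $x_j^{r_j}$. Put
$\rho=\det(r_{ji})>0$. The origin is the only critical point of $W$.
This remains true if the monomials are given arbitrary nonzero
coefficients, because these can be absorbed by rescaling the variables.

\subsubsection{Spaces of $W$-structures.}
Let $A_1,\dots,A_N$ be effective divisors on a curve~$C$. A {\em
$W$-structure} consists of line bundles $L_1,\dots,L_N$ and
isomorphisms
$$
p_j:\ \bigotimes_i L_i^{r_{ji}}\ \longrightarrow\ \omega(-A_j).
$$
The degrees $d_i=\deg L_i$ are determined by
\begin{equation} \label{Eq:degrees}
\sum_i r_{ji}d_i=2g-2-\deg A_j ,
\end{equation}
and we assume that they are integers. Let $\cD$ be the space of curves
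with divisors $A_j$ of given degrees. It is a fiber product of relative
symmetric powers. Let $\cS$ be the space of $W$-structures. Up to a
finite gerbe, $p:\cS\to\cD$ is an unramified covering with $\rho^{2g}$
sheets. We write $p_*$ for the sum over the sheets.

The narrow sectors of~\cite{FJR} are obtained by taking the $A_j$ to be
suitable combinations of marked points. We allow arbitrary divisors, so
points may collide.

\subsubsection{Witten's class.}
Let $\pi$ be the universal curve over $\cS$. Represent $R\pi_*L_i$ by a
complex of vector bundles $\delta_i:U_i\to V_i$, and let $\delta:U\to
V$ be the direct sum. Represent the product map
$\bigotimes_i(R\pi_*L_i)^{\otimes r_{ji}}\to R\pi_*\omega\to\cO[-1]$ by
a symmetric map of complexes. As in~\cite{PV1}, this gives a polynomial
map $\tau_j:U\to V^\vee$ with the following properties.

\begin{itemize}
\item[(a)] The function $\langle\tau_j(x),\xi\rangle$ is homogeneous of
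degree $r_{ji}$ in $(x_i,\xi_i)$.
\item[(b)] We have $\langle\tau_j(x),\delta x\rangle=0$.
\item[(c)] If $\delta x=0$, so that $x$ is a tuple of sections, then
$\tau_j(x)$ is the linear form on $\bigoplus H^1(L_i)$ that is Serre
dual to $p_j\,dW_j(x)$.
\end{itemize}

Put $\tau=\sum\tau_j$. Choose Hermitian metrics on the $V_i$, and
denote the resulting antilinear map $V^\vee\to V$ by a bar. Consider
the section
$$
s(x)=\delta x+\overline{\tau(x)}
$$
of $V$ over the total space of $U$. Its two terms are orthogonal
by~(b). So at a zero of $s$ both terms vanish. By~(c), $x$ is then a
critical point of $\sum p_jW_j$ at a general point of the curve, and
therefore $x=0$. Hence $s$ defines an Euler class supported on the zero
section of~$U$. By the Thom isomorphism it gives a class
$$
e(V,s)\in H^{2D}(\cS),\qquad D=\sum_i(g-1-d_i).
$$

\begin{definition}
{\em Witten's class} is $c=c_W=(-1)^D e(V,s)$. Its {\em average} is
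$\oc=\rho^{-2g}p_*c\in H^{2D}(\cD)$.
\end{definition}

The possible $\tau_j$ and the possible metrics form convex sets, and an
acyclic summand of $U\to V$ does not change $e(V,s)$. So $c$ is
independent of the choices and commutes with base change. It is
multiplicative for sums of polynomials in disjoint variables.

This is the usual class. Indeed, the sum of the differential of the
Polishchuk--Vaintrob complex
$(\Lambda^*V^\vee,\ \iota_{\delta x}+\tau(x)\wedge)$ and its adjoint is
Clifford multiplication by~$s$. So this complex represents the Koszul
class of $s$ in topological $K$-theory. See~\cite{PV1,Chiodo,PV2} for
the algebraic constructions, and~\cite{CLL} for their comparison
with~\cite{FJR}.

\subsubsection{Twists.}
For a rank one local system $\chi$ on $C$ and a divisor $A=\sum
a_\alpha z_\alpha$, put $\chi[A]=\bigotimes\chi_{z_\alpha}^{a_\alpha}$.
We use the basic fact of geometric class field theory, due to Deligne
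(see~\cite{Laumon}). The local systems $\chi[A]$ descend from the
symmetric powers to local systems $\chi[L]$ on the varieties $\Pic^d$.
They are multiplicative both in $L$ and in~$\chi$, and the construction
works in families.

\begin{definition}
A {\em twist} is a tuple $\chi=(\chi_1,\dots,\chi_N)$ of rank one local
systems on $C$ with trivializations of $\bigotimes_j\chi_j^{r_{ji}}$
for all~$i$.
\end{definition}

There are $\rho^{2g}$ twists up to isomorphism. From now on we replace
$\cM_g$ by a finite gerbe $\cM$ over a finite \'etale cover, on whose
universal curve all twists are defined. We represent the trivial
$\chi_j$ by the constant sheaf. A twist defines a local system
$$
\Lambda_\chi=\bigotimes_j\chi_j[A_j]\otimes\chi_j[\omega]^{-1}
$$
on $\cD$. Its pull-back to $\cS$ has a canonical trivialization
$\eps_\chi:\Lambda_\chi\to\C$, because there
$$
\Lambda_\chi^{-1}=\bigotimes_j\chi_j\Bigl[\bigotimes_iL_i^{r_{ji}}\Bigr]
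=\bigotimes_i\Bigl(\bigotimes_j\chi_j^{r_{ji}}\Bigr)[L_i]=\C .
$$
By Lemma~\ref{Lem:Fourier} there is a unique expansion
$$
c=\sum_\chi\eps_\chi(c_\chi),\qquad
c_\chi\in H^{2D}(\cD,\Lambda_\chi),
$$
and the coefficient of the trivial twist is~$\oc$.

\subsubsection{The Berezin integral.}
Let $\chi$ be a single local system of rank one, nontrivial on the
fibers of~$\pi$. Then $R^0\pi_*\chi=R^2\pi_*\chi=0$, and
$H=R^1\pi_*\chi$ has rank $2g-2$. So the group $H^1$ of the universal
curve with coefficients in $\chi\otimes H^\vee$ equals
$H^0(\cM,H\otimes H^\vee)$. We denote by $\ell=\ell_\chi$ the class
corresponding to the identity.

We regard $H^\vee$ as odd and multiply in $\Lambda^*H^\vee$ with the
usual sign rule. Thus $\ell$ is even. The fiber integrals of its powers
are analogs of the twisted Morita--Mumford classes of~\cite{Kawazumi}.
For $A=z_1+\dots+z_m$ the product $\ell(z_1)\cdots\ell(z_m)$ is
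symmetric. It therefore defines a class on the relative symmetric
power,
$$
\ell(A)\in H^m\bigl(\Sym^m,\ \chi[A]\otimes\Lambda^mH^\vee\bigr).
$$

Let $m=2g-2$. The integral of $\ell(A)$ over the canonical system
$|\omega|=\CP^{g-1}$ is an element of the line $\chi[\omega]\otimes\det
H^\vee$. It is nonzero by Lemma~\ref{Lem:Schoen}.

\begin{definition}
The {\em Berezin integral} $\Ber:\Lambda^*H^\vee\to\chi[\omega]^{-1}$
is the projection to $\det H^\vee$ followed by division by this
element. For $\deg A=2g-2$ we put $\sigma_\chi(A)=\Ber\ell(A)$.
\end{definition}

Thus $\int_{|\omega|}\sigma_\chi=1$. For several local systems we take
the product of the Berezin integrals. No signs arise, because $2g-2$ is
even.

\subsubsection{The formula.}
Given a twist $\chi$, let $I$ be the set of $j$ with $\chi_j\neq 1$,
and let $J$ be its complement. In a chain or a loop the relations read
$\chi_i^{r_i}\chi_{i-1}=1$ (with $\chi_0=1$ in a chain). So $I$
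consists of a terminal segment of each chain, possibly empty, and of
some entire loops. Let $\rho_I=\det(r_{ji})_{i,j\in I}$. Let $W_J$ be
the invertible polynomial obtained from $\sum_{j\in J}W_j$ by setting
$x_i=1$ for $i\in I$. The class of the polynomial in no variables is~1.

\begin{theorem} \label{Thm:main}
If $d_i<0$ for some $i\in I$, then $c_\chi=0$. Otherwise, for each
$i\in I$ add $d_i$ new points to the curve and call their sum~$B_i$.
Put $A_j'=A_j+\sum_{i\in I}r_{ji}B_i$, and let $\Pi$ be the map that
forgets the new points. Then
$$
c_\chi=(-1)^{|I|}\rho_I^{\,1-2g}\,
\prod_{i\in I}\frac{(-1)^{d_i}}{d_i!}\ \cdot\
\Pi_*\Bigl(\oc_{W_J}\bigl((A'_j)_{j\in J}\bigr)
\prod_{j\in I}\sigma_{\chi_j}(A'_j)\Bigr).
$$
In particular, if all the $\chi_j$ are nontrivial, then
\begin{equation} \label{Eq:mirror}
c_\chi=(-1)^N\rho^{1-2g}
\Ber\Bigl(e^{-\pi_*W^T(\ell_{\chi_1},\dots,\ell_{\chi_N})}
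\prod_{j=1}^N\ell_{\chi_j}(A_j)\Bigr).
\end{equation}
\end{theorem}

The averages for chains are explicit tautological classes, given by
Lemma~\ref{Lem:lowering} and Corollary~\ref{Cor:chain}. The average for
a loop occurs only with its original divisors. In the narrow sectors it
is a multiple of the push-forward computed in~\cite{HLSW,HPSV}.

\begin{remark}
For an admissible symmetry group $G$ that is not maximal, the structures
of~\cite{FJR} on a given curve form a single orbit of $H^1(C,G)$ in the
set of $W$-structures, and the class is the restriction of~$c$. So the
theorem applies to every~$G$. Averaging over the orbit keeps exactly
the twists that annihilate $H^1(C,G)$.
\end{remark}

\section{Preliminaries}

\subsection{The Fourier expansion}

\begin{lemma} \label{Lem:Fourier}
The maps $\eps_\chi$ give an isomorphism
$\bigoplus_\chi H^*(\cD,\Lambda_\chi)\to H^*(\cS)$. The coefficients
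of a class $v$ are $v_\chi=\rho^{-2g}p_*(\eps_\chi^{-1}v)$. If $v$ is
pulled back from $\cD$, then $v_\chi=0$ for $\chi\neq 1$.
\end{lemma}

\paragraph{Proof.}
Consider the covering
$$
\varphi:\prod_i\Pic^{d_i}\to\prod_j\Pic^{2g-2-\deg A_j},\qquad
(L_i)\mapsto(M_j)=\Bigl(\bigotimes_iL_i^{r_{ji}}\Bigr).
$$
Up to a gerbe, $p$ is its pull-back under $M_j=\omega(-A_j)$. The local
systems $\bigotimes_j\chi_j[M_j]^{-1}$ are trivialized on the source of
$\varphi$, so they embed in $\varphi_*\C$. Over a fixed curve they are
pairwise non-isomorphic, because $\chi_j[\,\cdot\,]$ has monodromy
$\chi_j$ on $\pi_1(\Pic)=H_1(C,{\mathbb Z})$. Their number is the
degree of $\varphi$, so $\varphi_*\C$ is their direct sum. The other
assertions are the orthogonality relations for characters of the deck
group. \qed

\subsection{The canonical system}

Let $Z\subset\Sym^{2g-2}$ be the locus of canonical divisors. It is the
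projectivization of the Hodge bundle $\E$, and is smooth of codimension
$g-1$. At a point $A\in Z$ there is an exact sequence
\begin{equation} \label{Eq:AJ}
0\to T_A|\omega|\to T_A\Sym^{2g-2}C\to H^1(C,\cO)\to H^1(C,\cO(A))\to 0,
\end{equation}
whose middle map is the differential of the Abel--Jacobi map. So the
normal bundle of $|\omega|$ is the kernel of a surjection
$\cO^g\to\cO(1)$. Its Euler number is $(-1)^{g-1}$.

The local system $\chi[A]\otimes\chi[\omega]^{-1}$ is canonically
trivial on $Z$. So $Z$ has a class $[Z]_\chi$ of degree $2g-2$ with
these coefficients. The following lemma is, in substance, Schoen's
argument~\cite{Schoen} carried out in families.

\begin{lemma} \label{Lem:Schoen}
Let $\chi$ be a nontrivial rank one local system.

{\rm (i)} The cohomology $H^*(\Sym^mC,\chi[A])$ is $\Lambda^mH$, placed
in degree $m$. In particular it vanishes for $m>2g-2$.

{\rm (ii)} For $m=2g-2$, the integral of $\ell(A)$ over $|\omega|$ is
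nonzero.

{\rm (iii)} On the relative symmetric power we have
$[Z]_\chi=(-1)^{g-1}\sigma_\chi$.
\end{lemma}

\paragraph{Proof.}
Part (i) follows from the K\"unneth formula by taking $S_m$-invariants.
For $m=2g-2$ the cohomology is a line, and $\ell(A)$ generates it. The
class of $|\omega|$ lies in this line, and its integral over $|\omega|$
is $(-1)^{g-1}$. This proves (ii), and it proves (iii) on each fiber.
By (i), the Leray spectral sequence over $\cM$ has a single row. So a
class of degree $2g-2$ is determined by its restrictions to the
fibers. \qed

\subsection{Lowering the degree}

The next lemma is a form of the descent property of~\cite{PV1}.

\begin{lemma} \label{Lem:lowering}
Let $z$ be a new point of the curve. Let $c'$ be Witten's class of the
structure in which $L_i$ is replaced by $L_i(-z)$, and each $A_j$ by
$A_j+r_{ji}z$. Then
$$
c'=-c_1(L_i|_z)\cdot c,\qquad \pi_*c'=-d_i\,c,\qquad
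\pi_*c'_\chi=-d_i\,c_\chi .
$$
\end{lemma}

\paragraph{Proof.}
Represent evaluation at $z$ by a map ${\rm ev}:U_i\to L_i|_z$. Then the
complex $(\delta_i,{\rm ev}):U_i\to V_i\oplus L_i|_z$ represents
$R\pi_*L_i(-z)$. The maps $\tau_j$, extended by zero on $L_i|_z$, still
satisfy (a), (b) and~(c). The new section $(s,{\rm ev})$ is homotopic
to $(s,0)$ through sections with the same zeroes. So the Euler class is
multiplied by $c_1(L_i|_z)$, while $D$ increases by~1. This proves the
first formula, and the second follows by integrating over~$z$.

The trivialization of $\bigotimes_j\chi_j^{r_{ji}}$ at $z$ identifies
the new $\Lambda_\chi$ with the old one, and the new $\eps_\chi$ with
the old one. This gives the third formula. \qed

\section{Computations in degree zero}

Lemma~\ref{Lem:lowering} reduces the problem to line bundles of degree
at most zero. Such a bundle has a section only if it is trivial. We
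compute the contribution of the trivial bundle, first for chains and
then for loops.

\subsection{Chains}

Let $W$ be a chain, and let $W'$ be the chain
$W_1+\dots+W_{N-1}$ with $x_N$ set to~1. The weights
$$
w_i=(-1)^{N-i}r_1\cdots r_{i-1}
$$
define a circle action that preserves $W_1,\dots,W_{N-1}$. It acts on
$W_N$ with weight $r_Nw_N=\rho$. Let $t$ be the equivariant parameter,
and define
$$
\gamma=(-1)^D\,[t^0]\ \prod_{i=1}^N\ \sum_{k\geq 0}
(w_it)^{g-1-d_i-k}\,c_k(-R\pi_*L_i).
$$
The classes $c_1(L_i)$ are rational combinations of $c_1(\omega)$ and
the $A_j$. So, by the Grothendieck--Riemann--Roch formula, $\gamma$ is
a tautological class pulled back from~$\cD$.

Suppose that $d_N=0$. Then $\deg A_N=2g-2$, and we also write $Z$ for
the locus in $\cD$ where $A_N$ is canonical. Let $\iota:Z_0\to\cS$ be
the locus where $L_N$ is trivial on the curve. It is open and closed in
$p^{-1}(Z)$, hence smooth of codimension $g-1$. On $Z_0$ the bundles
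$L_1,\dots,L_{N-1}$ form a $W'$-structure, well defined up to
isomorphism. Thus $c_{W'}$ is defined on~$Z_0$.

\begin{proposition} \label{Prop:chain}
If $d_N<0$, then $c_W=\gamma$. If $d_N=0$, then
$$
c_W=\gamma+(-1)^g\,r_N\,\iota_*c_{W'} .
$$
\end{proposition}

The first case, and the use of this circle action, are due to
Gu\'er\'e~\cite{Guere1,Guere2}. For $W=x^r$, a formula of the second
kind is due to Polishchuk~\cite{Polishchuk}.

\paragraph{Proof.} \

\noindent
{\bf 1.} Making the section equivariant.

Introduce a coordinate $u\in\C$ of weight $-\rho$, and replace $\tau_N$
by $u\tau_N$ in the definition of~$s$. By~(a), we obtain an equivariant
section of $V$ over $\C\times U$. Write $x=(x',x_N)$ and $V=V'\oplus
V_N$.

As before, at a zero of this section $x$ is a tuple of sections, and it
is a critical point of $\sum_{j<N}p_jW_j+up_NW_N$. If $u\neq 0$, this
forces $x=0$. If $x_N=0$, the derivatives in $x_N,x_{N-1},\dots$ give
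successively $x_{N-1}=0$, $x_{N-2}=0$, and so on. If $x_N\neq 0$, then
we are on $Z_0$. There $x'$ is a critical point of $W'$ with nonzero
coefficients, so $x'=0$.

The zero set is therefore the union of two line bundles. One is
$\C\times\cS$, given by $x=0$. The other is
$K=\pi_*(L_N|_{Z_0})\subset U_N|_{Z_0}$, placed at $u=0$, $x'=0$. They
meet along $Z_0$. For $d_N<0$ the second one is absent.

\medskip

\noindent
{\bf 2.} Splitting the Euler class.

The localized Euler class lies in the equivariant Borel--Moore homology
of this union. The push-forward from $Z_0$ to $K$ is multiplication by
$\kappa+w_Nt$, where $\kappa=c_1(K)$, so it is injective. By the
Mayer--Vietoris sequence the localized class can thus be written as
$$
\alpha\cap[\C\times\cS]+\beta\cap[K],\qquad
\alpha\in H^*(\cS)[t],\quad\beta\in H^*(Z_0)[t].
$$
Restricting to $u=1$ shows that $\alpha(0)=(-1)^Dc_W$. Pushing forward
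to $\C\times U$ gives an identity between equivariant Euler classes:
$$
e(V)=\alpha\,e(U)-\rho t\ \iota_*\Bigl(\beta\,\frac{e(U)}{\kappa+w_Nt}\Bigr).
$$
All the $w_i$ are nonzero, so we may divide by $e(U)$ and expand in
powers of~$1/t$. The constant term gives
\begin{equation} \label{Eq:alpha}
(-1)^Dc_W=(-1)^D\gamma+r_N\,\iota_*\bigl(\beta|_{t=-\kappa/w_N}\bigr).
\end{equation}
The class $\beta|_{t=-\kappa/w_N}$ is the restriction of $\beta$ to the
equivariant cohomology of $K^\times$, the complement of the zero
section in~$K$.

\medskip

\noindent
{\bf 3.} The contribution of $K^\times$.

We work on the open set $x_N\neq 0$. Let $\tau'$ and $q$ be the
components of $\sum_{j<N}\tau_j$ in $(V')^\vee$ and $V_N^\vee$. Put
$a=\delta x'$ and $b=\delta_Nx_N$. For $0\leq\lambda\leq 1$ consider
the equivariant section
$$
s_\lambda=\bigl(a+\overline{\tau'},\ \
b+\overline{u\tau_N}+\lambda\bar q\,\bigr).
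$$
Our section is $s_1$. By~(b) we have $\langle\tau_N,b\rangle=0$ and
$\langle\tau',a\rangle+\langle q,b\rangle=0$. At a zero of $s_\lambda$
we get $\langle\tau',a\rangle=-|a|^2$ and $\lambda\langle
q,b\rangle=-|b|^2$. Hence $\lambda|a|^2+|b|^2=0$, so $b=0$. Then
$\langle\tau',a\rangle=0$, so $a=0$ and $\tau'=0$. As in Step~1 this
gives $x'=0$, and then $q=0$ and $u=0$. Thus every $s_\lambda$ has zero
set $K^\times$, and we may use $s_0$.

The second component $b+\overline{u\tau_N}$ of $s_0$ does not
involve~$x'$. At a zero of it, the differential of $b$ takes values in
the hyperplane $\ker\tau_N(x_N)$, by~(b). Its image contains
$\delta_N(U_N)$. Modulo $\delta_N(U_N)$ the differential is the
variation of $L_N$ in $H^1(C,\cO)$, which has rank at least $g-1$
by~(\ref{Eq:AJ}). So the image is the whole hyperplane. The derivative
in $u$ is antilinear and maps onto the orthogonal line.

The second component is therefore transverse to zero. Its zero set is
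$K^\times$, with $x'$ arbitrary, and has orientation sign~$-1$. On this
set the first component of $s_0$ is the section that defines $c_{W'}$.
The complex degree of $c_{W'}$ is $D-g+1$, so
$$
\beta|_{t=-\kappa/w_N}=-(-1)^{D-g+1}c_{W'} .
$$
Substituting this into~(\ref{Eq:alpha}) proves the proposition. \qed

\begin{corollary} \label{Cor:chain}
Let $d_N=0$. For a twist $\chi$ of $W$, let
$\chi'=(\chi_1,\dots,\chi_{N-1})$, which is a twist of $W'$. Then
$$
\oc_W=\gamma+(-1)^gr_N^{1-2g}\,
c_{g-1}\bigl(\pi_*(\omega|_{A_N})-\E\bigr)\ \oc_{W'},
$$
$$
(c_W)_\chi=-\,r_N^{1-2g}\ \sigma_{\chi_N}(A_N)\ (c_{W'})_{\chi'}
\qquad\mbox{for }\chi\neq 1 .
$$
\end{corollary}

\paragraph{Proof.}
The sheets of $Z_0$ over $Z$ are the $W'$-structures. They make up a
fraction $r_N^{-2g}$ of all sheets, and $\eps_\chi=\eps_{\chi'}$ on
them. Lemma~\ref{Lem:Fourier} therefore gives
$$
(\iota_*c_{W'})_\chi=r_N^{-2g}\,[Z]_{\chi_N}\,(c_{W'})_{\chi'} .
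$$
For $\chi=1$, the class of $Z$ is given by the Porteous formula for the
map $\E\to\pi_*(\omega|_{A_N})$. For $\chi\neq 1$ we have $\chi_N\neq
1$ and $\gamma_\chi=0$, and we apply Lemma~\ref{Lem:Schoen}(iii). \qed

\subsection{Loops}

\begin{proposition} \label{Prop:loop}
Let $W$ be a loop, let all $d_i=0$, and let $\chi\neq 1$. Then
$$
c_\chi=(-1)^N\rho^{1-2g}\prod_{j=1}^N\sigma_{\chi_j}(A_j).
$$
\end{proposition}

\paragraph{Proof.} Indices are taken modulo $N$.

\medskip

\noindent
{\bf 1.} Reduction to one integral.

All the $\chi_j$ are nontrivial, and $c_\chi$ has degree $N(2g-2)$. By
Lemma~\ref{Lem:Schoen}(i) and the Leray spectral sequence, $c_\chi$ is
a locally constant multiple of $\prod\sigma_{\chi_j}$. To find the
multiple we fix a curve and integrate over $P=|\omega|^N$.

The sheets over $P$ are indexed by tuples of line bundles $\eta_j$ on
$C$ with $\eta_j^{r_j}\otimes\eta_{j+1}$ trivial. Either all the
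$\eta_j$ are trivial or none is. On such a sheet $L_i=\eta_i\boxtimes
K_i$, where $K_j^{r_j}\otimes K_{j+1}=\cO_j(-1)$. Put $k_i=-c_1(K_i)$.
The hyperplane classes of $P$ are then
$$
h_j=r_jk_j+k_{j+1}.
$$
On a nontrivial sheet there are no sections, so $c=\prod k_i^{g-1}$.
Let $c_0$ be the class on the trivial sheet. The sum of
$\eps_\chi^{-1}$ over all sheets is zero, and $\eps_\chi=1$ on the
trivial sheet. Hence
\begin{equation} \label{Eq:jump}
\int_Pc_\chi=\rho^{-2g}\int_P\Bigl(c_0-\prod k_i^{g-1}\Bigr).
\end{equation}

\noindent
{\bf 2.} The trivial sheet.

Here we can take $U_i=K_i$, $V_i^\vee=\E\otimes K_i^{-1}$ and
$\delta=0$. The $i$th component of $\tau$ is the value at $\lambda=1$
of
$$
\lambda\,r_i\,p_i\,x_i^{r_i-1}x_{i+1}+p_{i-1}\,x_{i-1}^{r_{i-1}} .
$$
Suppose all these expressions vanish. If some $x_i=0$, then
$x_{i-1}=0$, and so $x=0$. If no $x_i$ vanishes, then $\lambda
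r_ip_iW_i=-p_{i-1}W_{i-1}$ for all $i$, whence $\lambda^N\prod
r_i=(-1)^N$. We can move $\lambda$ from 1 to 0 in $\C$ while avoiding
these finitely many values.

For $\lambda=0$, the component of index $j+1$ is the section
$x_j^{r_j}$ of the line subbundle $\cO_j(-1)\otimes K_{j+1}^{-1}$. It
contributes
$$
r_j\,c_{g-1}\bigl((\E/\cO_j(-1))\otimes K_{j+1}^{-1}\bigr)
=r_j\,\frac{h_j^g-k_{j+1}^g}{h_j-k_{j+1}}
=\frac{h_j^g-k_{j+1}^g}{k_j},
$$
where the quotients are taken in the polynomial ring. Passing from
$V^\vee$ to $V$ changes the orientation by $(-1)^{Ng}$, and $D=N(g-1)$.
So
$$
c_0=\prod_j\frac{k_{j+1}^g-h_j^g}{k_j}.
$$

\noindent
{\bf 3.} The integral.

The integral of a polynomial $f$ over $P$ is the coefficient of $\prod
h_j^{-1}$ in $f/\prod h_j^g$. We compute it on the torus $|h_j|=1$.
Inverting the linear system gives
$$
\rho\,k_i=\sum_{m=0}^{N-1}(-1)^m\,r_{i+m+1}\cdots r_{i+N-1}\,h_{i+m}.
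$$
In absolute value each coefficient is at least twice the next one. So
on the torus the term in $h_i$ exceeds the sum of the others. Thus
$1/k_i$ has a Laurent expansion in which only $h_i$ occurs with
negative exponents.

Expanding the product, we find
$$
\frac{c_0}{\prod h_j^g}=\sum_{S\subset\{1,\dots,N\}}(-1)^{|S|}
\prod_{j\notin S}\frac{k_{j+1}^{g-1}}{h_j^g}\
\prod_{j\in S}\frac1{k_{j+1}} .
$$
The term $S=\emptyset$ cancels in~(\ref{Eq:jump}). If $S$ is nonempty
and proper, choose $j\in S$ with $j-1\notin S$. The term then has no
negative power of $h_j$, and contributes zero. The remaining term
contributes
$$
\frac{(-1)^N}{(2\pi\sqrt{-1})^N}
\oint\frac{dh_1\cdots dh_N}{k_1\cdots k_N}=(-1)^N\rho .
$$
Indeed, $dh_1\cdots dh_N=\rho\,dk_1\cdots dk_N$. Moreover $k_i/h_i$ has
positive real part, so in the coordinates $k_i$ our torus is homotopic
in $(\C^*)^N$ to the standard one. \qed

\subsection{Proof of Theorems~\ref{Thm:main} and~\ref{Thm:rspin}}

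Witten's class, the Fourier expansion and the asserted formula are all
multiplicative for sums in disjoint variables. So we may assume that
$W$ is a chain or a loop. There is nothing to prove for $\chi=1$, so
let $\chi\neq 1$.

For each $i\in I$ with $d_i>0$, apply Lemma~\ref{Lem:lowering} $d_i$
times. This produces the divisors $A_j'$, the push-forward $\Pi_*$ and
the factors $(-1)^{d_i}/d_i!$. It reduces the problem to the case where
$d_i\leq 0$ for all $i\in I$.

Suppose that $d_j<0$ for some $j\in I$. The monomial $W_j$ involves
only variables from~$I$, so (\ref{Eq:degrees}) gives $\deg A_j>2g-2$.
By Lemma~\ref{Lem:Schoen}(i), the local system $\Lambda_\chi$ has no
cohomology. Thus $c_\chi=0$.

Suppose that $d_i=0$ for all $i\in I$. For a loop the formula is
Proposition~\ref{Prop:loop}. For a chain, apply
Corollary~\ref{Cor:chain} $|I|$ times. The twist that remains is the
trivial twist of $W_J$, and $\rho_I=\prod_{i\in I}r_i$. This proves the
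first formula of Theorem~\ref{Thm:main}.

If $J$ is empty, each point of $B_i$ contributes the factor
$m_i=\pi_*\prod_j\ell_{\chi_j}^{r_{ji}}$, and $\sum
m_i=\pi_*W^T(\ell)$. By~(\ref{Eq:degrees}), the only term of
$\exp(-\sum m_i)$ that survives the Berezin integral
in~(\ref{Eq:mirror}) is $\prod(-m_i)^{d_i}/d_i!$. No term survives if
some $d_i$ is negative. This proves~(\ref{Eq:mirror}).

Theorem~\ref{Thm:rspin} is the case $W=x^r$, pulled back by $A=\sum
a_\alpha z_\alpha$. \qed

\section{Nonvanishing of the new terms}

In this section we prove Theorem~\ref{Thm:nonzero}. Put
$m=\pi_*(\ell_\chi^r)$ and $d=(2g-2)/r$. By Theorem~\ref{Thm:rspin}, we
must show that $m^d\neq 0$. We will cut the surface into $d$ spheres
with $r+2$ holes, each of which detects one factor~$m$.

\subsection{Lines on the Fermat hypersurface}

Consider the space of distinct points $b_1,\dots,b_{r+2}\in\C$ together
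with numbers $v_i$ satisfying
$$
v_i^{\,r}=\prod_{j\neq i}(b_i-b_j)^{-1}.
$$
Let $F$ be one of its connected components. Let $S\subset F\times\CP^1$
be the complement of the sections $b_i$. Put
$$
(e_1,\dots,e_{r+2})=(1,\dots,1,r-1),
$$
and let $\chi$ be the local system on $S$ spanned by the branches of
$\prod(b_i-z)^{e_i/r}$. It is unramified at $z=\infty$ because $\sum
e_i=2r$, and it is ramified at every~$b_i$.

On each fiber, the compactly supported cohomology of $\chi$ is a space
$H$ of dimension $r$, placed in degree one. So the classes $\ell$ and
$\ell(A)$ are defined as before, now with supports proper over~$F$. We
obtain a class $m=\pi_*(\ell^r)\in H^{r-2}(F,\det H^\vee)$.

\begin{lemma} \label{Lem:Fermat}
This class is nonzero.
\end{lemma}

The proof uses the link between pointed rational curves and lines on
Fermat hypersurfaces, studied by Terasoma~\cite{Terasoma}.

\paragraph{Proof.} \

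\noindent
{\bf 1.} Identifying $m$.

Let $X\subset\CP^{r+1}$ be the hypersurface $\sum y_i^r=0$, of
dimension~$r$. Let $R\subset\CP^{r+1}$ be the set where $\sum u_i=0$
and all $u_i\neq 0$. The map $u_i=y_i^r$ makes an open set
$X^\circ\subset X$ an unramified covering of~$R$.

A divisor $A=z_1+\dots+z_r$ on a fiber of $S$ is the zero divisor of a
differential with simple poles at the $b_i$, unique up to a scalar. The
residues of this differential are
$$
u_i=v_i^{\,r}\prod_\alpha(b_i-z_\alpha).
$$
They identify the relative symmetric power $\Sym^rS$ with $R\times F$.
They also identify $\chi[A]$ with the local system $\cK$ on $R$ spanned
by the branches of $\prod u_i^{e_i/r}$.

As in Lemma~\ref{Lem:Schoen}(i), the cohomology $H^*_c(R,\cK)$ is a
line in degree $r$. Let $\theta$ be a generator. By the Leray spectral
sequence, $\ell(A)$ is the product of $\theta$ and a nonzero flat
section of $\det H^\vee$. We use this section to trivialize $\det
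H^\vee$.

The map $z\mapsto rz$ from $S$ to $R$ lifts to $X^\circ$, and the lift
extends to a family of lines
$$
\varphi:F\times\CP^1\to X,\qquad y_i=v_i\,(b_i-z).
$$
Pull $\theta$ back to $H_c^r(X^\circ)$ and extend it by zero to~$X$.
Then, up to a nonzero constant,
$$
m=\pi_*\varphi^*\theta .
$$

The class $\theta$ is an eigenvector of $\mu_r^{r+2}$ with character
$\pm(e_1,\dots,e_{r+2})$. No $e_i$ is divisible by $r$, so this
character does not occur in the cohomology of $X\setminus X^\circ$.
Hence $\theta\neq 0$ in $H^r(X)$. The group acts trivially on
$H^{r+2}(X)$, so $h\theta=0$, where $h$ is the hyperplane class.

We use the known Hodge types of these
eigenspaces~\cite[\S7]{Deligne}. If $0<e_i<r$ and $\sum e_i=(q+1)r$,
then the characters $\pm(e_i)$ have types $(r-q,q)$ and $(q,r-q)$. In
our case $q=1$.

\medskip

\noindent
{\bf 2.} The lines cover $X$.

Let $Q=\prod(z-b_i)$. The point $\varphi(\infty)$ lies over
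$u_i=1/Q'(b_i)$. So it suffices to show that the map $b\mapsto u$ from
$\{\sum b_i=0\}$ to $\{\sum u_i=0\}$ has injective differential.

Differentiate the identity $1/Q=\sum u_i/(z-b_i)$ along a tangent
vector with $\dot u=0$. We get $\dot Q/Q^2=f'$, where $f=\sum u_i\dot
b_i/(z-b_i)$. Since $\deg\dot Q\leq r$, the function $f$ vanishes to
order at least $r+3$ at infinity. But it has at most $r+2$ poles. So
$f=0$ and $\dot b=0$. Thus $\varphi$ is dominant.

\medskip

\noindent
{\bf 3.} Conclusion.

Choose a smooth projective compactification $\bar F$ of $F$ over which
the family of lines extends to a $\CP^1$-bundle. This bundle maps onto
$X$, so $\varphi^*\theta\neq 0$ on it. Suppose that
$\pi_*\varphi^*\theta=0$ on $\bar F$. Then $\varphi^*\theta=\pi^*\zeta$
for some $\zeta$, and
$$
\zeta=\pi_*(\varphi^*h\cdot\pi^*\zeta)=\pi_*\varphi^*(h\theta)=0,
$$
a contradiction. So $\pi_*\varphi^*\theta$ is a nonzero class on $\bar
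F$, of type $(r-2,0)$ or $(0,r-2)$. A class of such a type stays
nonzero on every dense Zariski open set, in particular on~$F$. \qed

\subsection{Proof of Theorem~\ref{Thm:nonzero}}

Replace each puncture of $S$ by the circle of tangent directions,
parametrized by $\arg(z-b_i)$. Replace $F$ by a finite cover on which
the restriction of $\chi$ to each boundary $F\times S^1$ is pulled back
from $S^1$. The class $m$ remains nonzero. By complex conjugation, so
does the class defined by $\chi^{-1}$.

Since $r$ divides $g-1$, the number $d$ is even. Take $d/2$ black
copies of our family, with the local system $\chi$, and $d/2$ white
copies, with $\chi^{-1}$. For $i\leq r+1$, glue the $i$th circle of the
$k$th black sphere to the $i$th circle of the $k$th white sphere. Glue
the last circle of the $k$th black sphere to the last circle of the
white sphere number $k+1$ modulo $d/2$.

We obtain a bundle of connected closed oriented surfaces over $F^d$.
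The fibers have Euler characteristic $-rd=2-2g$. The monodromies on
glued circles match, so the local systems glue to one of order
exactly~$r$. After a choice of complex structures on the fibers, this
family is pulled back by a continuous map from the moduli space of
pairs $(C,\chi)$ with $\chi$ of order~$r$. That moduli space is
connected, because the symplectic group acts transitively on characters
of order~$r$. So it suffices to show that $m^d\neq 0$ on $F^d$.

The local system has no cohomology on the gluing circles. Hence
$H=\bigoplus H_\nu$ and $\ell=\sum\ell_\nu$, where $\nu$ runs over the
spheres and $\ell_\nu$ is supported in the interior of the $\nu$th one.
It follows that $m=\sum m_\nu$. Each $m_\nu$ is even and has
coefficients in the top exterior power of $H_\nu^\vee$, so $m_\nu^2=0$.
Therefore
$$
m^d=d!\,\prod_\nu m_\nu .
$$
This is nonzero by Lemma~\ref{Lem:Fermat} and the K\"unneth formula.
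Thus $c_\chi\neq 0$. By Lemma~\ref{Lem:Fourier}, Witten's class is not
a pull-back from~$\cM_g$. \qed

\end{document}
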